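\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{The linkedness of Cartesian products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-linked, Cartesian product, connectivity, separator, grid minor}
\subjclass[2020]{Primary 05C40; Secondary 05C76}

\begin{document}
\begin{abstract}
A graph on at least $2k$ vertices is $k$-linked if any $k$ disjoint pairs of its vertices can be joined by $k$ disjoint paths. M\'esz\'aros proved that the Cartesian product of an $a$-linked graph and a $b$-linked graph is $(a+b-1)$-linked when the factors have sufficiently many vertices, and left open whether this proviso is needed. We show that it is not: the conclusion holds for all factors, and it is best possible.

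We also show that no linkedness need be assumed of the factors once each contains a fixed grid as a minor. Such a product is $k$-linked whenever it is $2k$-connected, and $2k$ cannot be lowered. In addition, for every connected graph of minimum degree $\delta\ge1$ and every $n\ge 24$, the linkedness of the $n$th Cartesian power is exactly $\floor{(n\delta+1)/2}$.
\end{abstract}
\maketitle

\section{Introduction}

The {\it Cartesian product} $G\cp H$ of two graphs has vertex set $V(G)\times V(H)$, two vertices being adjacent if they agree in one coordinate and are adjacent in the other. For $h\in V(H)$, the {\it row} $h$ is the copy of $G$ on $V(G)\times\{h\}$. For $g\in V(G)$, the {\it column} $g$ is the copy of $H$ on $\{g\}\times V(H)$. Our graphs are finite and simple, and $|G|$, $\delta(G)$ and $\kappa(G)$ stand for order, minimum degree and vertex connectivity. Terms not defined here can be found in \cite{Die}.

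Let $X$ be a set of $2k$ vertices of a graph, called {\it terminals}, and let $Y:=\{\{s_1,t_1\},\ldots,\{s_k,t_k\}\}$ be a pairing of $X$. The pairing is {\it linked} if the graph has $k$ vertex-disjoint paths, the $i$th of which joins $s_i$ to $t_i$. A graph on at least $2k$ vertices is {\it $k$-linked} if all such pairings are linked, and its {\it linkedness} is the largest $k$ with this property.

Every $k$-linked graph is $(2k-1)$-connected. In the other direction, Thomas and Wollan \cite{TW}, improving on Bollob\'as and Thomason \cite{BT}, proved that $10k$-connected graphs are $k$-linked. Connectivity $2k$ is not enough in general: deleting $k$ disjoint edges from $K_{3k-1}$ leaves a $(3k-3)$-connected graph that is not $k$-linked. It is enough for graphs without a $K_{s,s}$ subgraph when $k$ is large compared with $s$ \cite{KO}, but a product can contain arbitrarily large complete graphs.

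The connectivity of a product is completely understood. \v{S}pacapan \cite{Spa} proved that, for factors with at least two vertices,
\begin{equation}\label{eq:spacapan}
\kappa(G\cp H)=\min\{\kappa(G)|H|,\ \kappa(H)|G|,\ \delta(G)+\delta(H)\}.
\end{equation}
The corresponding problem for linkedness was taken up by M\'esz\'aros \cite{Mes}. He showed that if $G$ is $a$-linked and $H$ is $b$-linked, with $|G|\ge 8a$ and $|H|\ge 8b$, then $G\cp H$ is $(a+b-1)$-linked. He left open whether the two bounds on the orders can be dropped. He also found the linkedness of products of paths and of products of cycles. In particular, the $n$-cube is $\floor{(n+1)/2}$-linked for $n\ne3$; Bui, Pineda-Villavicencio and Ugon \cite{BPU} gave another proof and extended the result to cubical polytopes. J\o rgensen, Pineda-Villavicencio and Ugon \cite{JPU} later dealt with products of two complete graphs. We settle the problem for all factors.

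\medskip
\noindent{\bf Theorem A.} {\it For all $a,b\ge1$, the Cartesian product of an $a$-linked graph and a $b$-linked graph is $(a+b-1)$-linked.}
\medskip

The bound is attained by $K_{2a}\cp K_{2b}$, which is $(2a+2b-2)$-regular. Theorem~A does not, however, detect the linkedness that a product gains from factors that are themselves poorly linked. Our second result does. Combined with \eqref{eq:spacapan}, it determines the linkedness of the product exactly when the connectivity is even, and leaves two consecutive values when it is odd.

\medskip
\noindent{\bf Theorem B.} {\it Let $G$ and $H$ be connected graphs, each having the $56\times56$ grid as a minor.
\begin{enumerate}[\rm (i)]
\item If $G\cp H$ is $2k$-connected, then it is $k$-linked.
\item If $G$ and $H$ are $2$-connected and each has more than $\delta(G)+\delta(H)$ vertices, then the linkedness of $G\cp H$ is $\floor{(\delta(G)+\delta(H)+1)/2}$.
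\end{enumerate}}
\medskip

The hypothesis on minors does not depend on $k$. It is satisfied by every graph whose treewidth, and hence by every graph whose minimum degree, exceeds an absolute constant \cite[Ch.~12]{Die}. The hypothesis cannot simply be omitted, and $2k$ cannot be replaced by $2k-1$ in (i); see Remarks~\ref{rmk:odd} and~\ref{rmk:prism}.

The proof of Theorem~A joins one pair inside a few rows and columns, and projects the other terminals of those rows and columns onto a smaller product. When the terminals are too crowded for this, we show that a factor can be replaced by a complete graph. For Theorem~B we combine the degree of one factor with the grid in the other to produce a dense minor. Our results leave the following open.

\begin{question}
Is every $2k$-connected Cartesian product of two $2$-connected graphs $k$-linked?
\end{question}

\section{Preliminary results}

We first collect the known results on which the proofs depend.

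\begin{theorem}[Sabidussi \cite{Sab}]\label{thm:sab}
For $r,s\ge1$, the Cartesian product of an $r$-connected graph and an $s$-connected graph is $(r+s)$-connected.
\end{theorem}

\begin{lemma}[{\cite[Sec.~3]{WW}}]\label{lem:subgraph}
A $2k$-connected graph with a $k$-linked subgraph is $k$-linked.
\end{lemma}

\begin{theorem}[\cite{JPU}]\label{thm:jpu}
For $p,q\ge3$, the graph $K_p\cp K_q$ is $\floor{(p+q-2)/2}$-linked.
\end{theorem}

Write $\varepsilon(G):=|E(G)|/|G|$.

\begin{theorem}[{Mader, \cite[Thm.~1.4.3]{Die}}]\label{thm:mader}
For every integer $r\ge1$, a graph $G$ with $\varepsilon(G)\ge2r$ has an $(r+1)$-connected subgraph $G'$ with $\varepsilon(G')>\varepsilon(G)-r$.
\end{theorem}

\begin{theorem}[Thomas and Wollan \cite{TW}]\label{thm:tw}
A $2k$-connected graph $G$ with $\varepsilon(G)\ge5k$ is $k$-linked.
\end{theorem}

Taking $r=4k$ in Theorem~\ref{thm:mader} and then applying Theorem~\ref{thm:tw} gives the next statement.

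\begin{corollary}\label{cor:dense}
A graph $G$ with $\varepsilon(G)\ge14k$ has a $2k$-linked subgraph.
\end{corollary}

Following \cite{BPU}, we call a path {\it $X$-valid} if none of its inner vertices belongs to $X$. Since we will delete the vertices of a factor one at a time, we need a version of linkedness that counts terminals instead of pairs. For the graph of a $(p-1)$-polytope, the property below is the strong linkedness of \cite{BPU}.

\begin{definition}[$p$-linkable graph]
A graph is {\it $p$-linkable} if it has at least $p$ vertices and, for every set $Z$ of at most $p$ vertices, any disjoint pairs of vertices of $Z$ can be joined by disjoint $Z$-valid paths.
\end{definition}

\begin{remark}\label{rmk:basic}
The following facts are immediate, and we use them without further reference.
\begin{enumerate}[(i)]
\item A graph is $a$-linked if and only if it is $2a$-linkable. (Enlarge $Z$ to $2a$ vertices and pair the unpaired vertices arbitrarily.)
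\item For $p\ge2$, a $p$-linkable graph is $(p-1)$-connected, and deleting any vertex from it leaves a $(p-1)$-linkable graph.
\end{enumerate}
\end{remark}

On any $p$ columns of a product, a $p$-linkable factor can do whatever a complete factor can.

\begin{lemma}\label{lem:simulate}
Let $G$ be $p$-linkable, let $Z$ be a set of $p$ vertices of $G$, and let $K$ be the complete graph on $Z$. If a pairing of vertices of $Z\times V(H)$ is linked in $K\cp H$, then it is linked in $G\cp H$.
\end{lemma}
\begin{proof}
Join the pairs in $K\cp H$ by disjoint induced paths. An induced path has at most two vertices in any row, since the row is complete. The edges that the paths use in a given row therefore form a matching on $Z$. Replace these edges by disjoint $Z$-valid paths in the corresponding row of $G\cp H$, and do so in every row. All the new vertices lie outside $Z\times V(H)$, so the resulting paths are disjoint.
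\end{proof}

\section{Products of linked graphs}

This section proves Theorem~A, in the slightly stronger form of Theorem~\ref{thm:linkable}. A row or column is {\it occupied} if it contains a terminal, and {\it empty} otherwise. The crowded configurations of terminals are handled by the next lemma, whose proof is postponed to Subsection~\ref{subsec:complete}.

\begin{lemma}\label{lem:complete}
Let $q\ge3$, $p\ge q+2$ and $p+q=2k+2$, and let $H$ be $(q-1)$-connected. Let $Y$ be a pairing of a set $X$ of $2k$ terminals that occupy more than $q$ rows of $K_p\cp H$. Then $Y$ is linked, or some pair of $Y$ is joined by an $X$-valid path contained in the union of two columns.
\end{lemma}

Theorem~A is the case $p=2a$, $q=2b$ of the following theorem.

\begin{theorem}[Linkedness of a product of linkable graphs]\label{thm:linkable}
Let $p,q\ge2$. If $G$ is $p$-linkable and $H$ is $q$-linkable, then $G\cp H$ is $\floor{(p+q-2)/2}$-linked.
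\end{theorem}
\begin{proof}
If $p+q$ is odd, lower the larger of $p$ and $q$ by one. We may thus assume that $p+q=2k+2$ and, by symmetry, that $p\ge q$. Note that $p\ge k+1$. The proof is by induction on $k$.

If $q=2$, then $G$ is $k$-linked and $G\cp H$ is $2k$-connected by Theorem~\ref{thm:sab}, so Lemma~\ref{lem:subgraph} applies. This includes the case $k=1$. From now on $q\ge3$. Let $Y:=\{\{s_1,t_1\},\ldots,\{s_k,t_k\}\}$ be a pairing of a set $X$ of $2k$ terminals.

We use a projection step like the one used for the cube in \cite[Sec.~3]{BPU}. Call a $(k-1)$-linked subgraph $\Gamma'$ of the product {\it reducing} if, after relabelling the pairs,
\begin{itemize}
\item some $X$-valid $s_1-t_1$ path $L_1$ is disjoint from $\Gamma'$, and
\item the terminals outside $\Gamma'$, other than $s_1$ and $t_1$, have pairwise distinct nonterminal neighbours in $\Gamma'$.
\end{itemize}
If a reducing subgraph exists, then $Y$ is linked: replace those terminals by their neighbours and link the resulting $k-1$ pairs in $\Gamma'$. We distinguish two cases according to the number of occupied columns.

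\medskip
\noindent{\it Case 1. More than $p$ columns are occupied.}

Then every column contains at most $2k-p=q-2$ terminals.

{\bf Suppose first that every row contains at most $p-1$ terminals.} More than $k$ columns are occupied, so some terminal, say $t_1$, is the only terminal in its column $g$. Let $h$ be the row of $s_1$. The vertex $(g,h)$ is either $t_1$ or a nonterminal. As $G$ is $p$-linkable, the row $h$ contains an $X$-valid path from $s_1$ to $(g,h)$. Continuing it to $t_1$ inside the column $g$ gives an $X$-valid path $L_1$.

Every other terminal of the row $h$ has at least $q-1$ neighbours in its own column, and at most $q-3$ of them are terminals. Choose a nonterminal one for each. The chosen vertices lie in distinct columns, none of which is $g$. The subgraph $(G-g)\cp(H-h)$ is $(k-1)$-linked by the induction hypothesis for $(p-1,q-1)$, and so it is reducing.

{\bf Suppose now that some row $h$ contains at least $p$ terminals.} Since $p>k$, this row contains a pair, say $\{s_1,t_1\}$. At most $q-2$ terminals lie outside the row, so $h$ has a neighbour $h'$ in $H$ whose row is empty. Let $L_1$ be an $s_1-t_1$ path with all its inner vertices in the row $h'$.

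Let $q\ge4$. Every other terminal of the row $h$ has at least $q-2$ neighbours in its column outside the row $h'$, and one of these is a nonterminal. The subgraph $G\cp(H-h-h')$ is $(k-1)$-linked by the induction hypothesis for $(p,q-2)$, and so it is reducing.

Let $q=3$. The terminals now lie in distinct columns, and $H-h'$ is connected. Fix a vertex $h''$ of $H$ other than $h$ and $h'$. Join each terminal of $X\setminus\{s_1,t_1\}$ to the row $h''$ by a path in its own column that avoids the row $h'$. These paths are disjoint from each other and from $L_1$. Their $2k-2\le p$ ends can be linked inside the row $h''$, and hence $Y$ is linked.

\medskip
\noindent{\it Case 2. At most $p$ columns are occupied.}

By Lemma~\ref{lem:simulate} we may assume that $G=K_p$.

{\bf Suppose that at most $q$ rows are occupied.} Applying Lemma~\ref{lem:simulate} to the other factor, we may also assume that $H=K_q$. Then $Y$ is linked by Theorem~\ref{thm:jpu}.

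{\bf Suppose that more than $q$ rows are occupied.} If $p=q$, this is Case~1 with the factors exchanged. So let $p\ge q+2$. By Lemma~\ref{lem:complete}, we may assume that two columns contain an $X$-valid $s_1-t_1$ path. The other columns form a copy $\Gamma'$ of $K_{p-2}\cp H$, which is $(k-1)$-linked by the induction hypothesis. Each row is complete, contains at most $2k-q=p-2$ terminals, and has $p-2$ vertices in $\Gamma'$. Its terminals outside $\Gamma'$ therefore have distinct nonterminal neighbours in $\Gamma'$ within the row. Thus $\Gamma'$ is reducing, and the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}\label{subsec:complete}

\begin{proof}
Assume that
\begin{equation}\tag{$*$}\label{eq:star}
\text{no pair of $Y$ is joined by an $X$-valid path contained in two columns.}
\end{equation}
For a column $c$, let $R(c)$ be the set of rows that meet $c$ in a terminal. Say that $c$ {\it serves} a pair if $c$ contains at most $q-2$ terminals and neither terminal of the pair lies in a row of $R(c)$. Since the rows are complete and $H$ is $(q-1)$-connected, such a pair is joined by an $X$-valid path whose inner vertices all lie in $c$. It is therefore enough to serve the $k$ pairs by $k$ distinct columns. An empty column serves every pair.

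Let $n$ be the number of occupied columns. If $n\le p-k$, the empty columns suffice. We have $p-k=k-q+2$ and $k\ge q$, so we may assume that
\begin{equation}\label{eq:n}
n\ge k-q+3\ge3.
\end{equation}

{\bf We first draw three consequences of \eqref{eq:star}.}
\begin{enumerate}[(a)]
\item {\it Every occupied column contains at least two terminals.} If a terminal were alone in its column, its partner could step into that column and reach it there.
\item {\it The terminals of a pair lie in different columns.} By (a) we have $n\le k<p$, so some column is empty. A pair within one column could be joined through the empty column.
\item {\it The two columns of a pair together contain at least $q+2$ terminals.} They form a copy of $K_2\cp H$, which is $q$-connected by Theorem~\ref{thm:sab}, and the other terminals in them separate the pair.
\end{enumerate}

If two pairs occupied four different columns, then (a), (c) and \eqref{eq:n} would give
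\[2k\ge2(q+2)+2(n-4)\ge2k+2.\]
Hence any two pairs have a column in common. It follows that either one column meets every pair, or $n=3$ and each occupied column is missed by some pair.

Consider an occupied column $c$ that is missed by some pair, and let it contain $j$ terminals. The same count gives
\[2k\ge(q+2)+j+2(n-3)\ge2k+j-q+2,\]
so $j\le q-2$. If the partner of a terminal of $c$ were in a row outside $R(c)$, it could step into $c$ and reach that terminal by an $X$-valid path, contrary to \eqref{eq:star}. We have shown the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item {\it If an occupied column $c$ is missed by some pair, then it contains at most $q-2$ terminals, and every pair that meets $c$ lies in the rows of $R(c)$.}
\end{enumerate}

{\bf Suppose that one column $c_0$ meets every pair.} Let $c_1,\ldots,c_{n-1}$ be the other occupied columns. As $n\ge3$, assertion (d) applies to each of them. For $i\ge1$, the partners of the $|R(c_i)|$ terminals of $c_i$ lie in $c_0$ and in rows of $R(c_i)$. They are therefore precisely the vertices of $c_0$ in those rows. In particular, the sets $R(c_1),\ldots,R(c_{n-1})$ are pairwise disjoint.

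For each $i\ge1$ choose a pair that meets $c_i$. It is served by $c_{i+1}$, where $c_n:=c_1$. There remain $k-n+1$ pairs, and there are $p-n\ge k-n+1$ empty columns to serve them.

{\bf Suppose that $n=3$ and each occupied column is missed by some pair.} Then $k=q$ by \eqref{eq:n}. Take an occupied column $c$, with $j$ terminals. By (d), the $j$ pairs that meet $c$ lie in the $j$ rows of $R(c)$. More than $q-j=k-j$ further rows are occupied, all of them by terminals of the other $k-j$ pairs. One of these pairs thus has both its terminals outside the rows of $R(c)$, and it is served by $c$. The $p-3=k-1$ empty columns serve the rest.
\end{proof}

\section{Connectivity of Cartesian products}

For Theorem~B(ii) we need to know the minimum separators of a product. A {\it separation} of a graph $\Gamma$ is a pair $(A,B)$ of sets with $A\cup B=V(\Gamma)$ and with no edge between $A\setminus B$ and $B\setminus A$. Its {\it order} is $|A\cap B|$, and it is {\it proper} if $A\setminus B$ and $B\setminus A$ are both nonempty. The next lemma describes a case of equality in \eqref{eq:spacapan}; we include a direct proof.

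\begin{lemma}\label{lem:separators}
Let $G$ and $H$ be $2$-connected graphs, each with more than $\delta:=\delta(G)+\delta(H)$ vertices. If $(A,B)$ is a proper separation of $G\cp H$ of order at most $\delta$, then its order is $\delta$, and one of $A\setminus B$ and $B\setminus A$ is a single vertex.
\end{lemma}
\begin{proof}
Let $S:=A\cap B$. Some row and some column are disjoint from $S$. Their union is connected, so it lies in one of $A\setminus B$ and $B\setminus A$. Let $W$ be the other of these two sets. For $h\in V(H)$, let $S_h$ and $W_h$ be the subsets of $V(G)$ that correspond to the parts of $S$ and $W$ in the row $h$. Put $P:=\{h:W_h\ne\emptyset\}$.

If $h\in P$, then $S_h$ separates $W_h$ from the vertex of the chosen column, so $|S_h|\ge2$. If $h'\notin P$ is adjacent to $h\in P$, then $W_h\subseteq S_{h'}$. Since $P$ is a nonempty proper subset of $V(H)$, we can fix such adjacent vertices $h$ and $h'$. Then
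\[|S_h|+|S_{h'}|\ge|S_h|+|W_h|\ge\delta(G)+1.\]
The vertex $h$ has at least $\delta(H)-1\ge1$ further neighbours $h''$, and each has $|S_{h''}|\ge1$. Hence $|S|\ge\delta$, and equality holds throughout. So $|S_{h''}|=1$ for each such $h''$, and $S$ misses all the rows not yet counted. It follows that $P=\{h\}$ and $|W_h|\le|S_{h''}|=1$.
\end{proof}

\section{Products of graphs with a grid minor}

This section proves Theorem~B. A {\it model} of a graph $M$ in a graph $\Gamma$ is a family of disjoint nonempty sets $D_v\subseteq V(\Gamma)$, for $v\in V(M)$, such that each induces a connected subgraph and an edge of $\Gamma$ joins $D_u$ to $D_v$ whenever $uv\in E(M)$. The sets $D_v$ are the {\it branch sets}.

\subsection{Linked minors}

We split some columns of the product along the horizontal lines of a grid and the others along its vertical lines. Crossing partitions of this kind have been used to find minors in products by Kotlov \cite{Kot}; see also \cite{Woo}.

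\begin{lemma}\label{lem:minor}
If $\delta(G)\ge k\ge1$ and $H$ has the $56\times56$ grid as a minor, then $G\cp H$ contains a model of a $2k$-linked graph in which every branch set has at least two vertices.
\end{lemma}
\begin{proof}
Let $m:=56$. The horizontal lines of the grid give disjoint connected sets $P_1,\ldots,P_m$ in $H$, and the vertical lines give disjoint connected sets $Q_1,\ldots,Q_m$. Every $P_i$ meets every $Q_j$. Partition $V(G)$ into sets $U$ and $W$ so that at least half of the edges of $G$, and hence at least $k|G|/4$ edges, run between $U$ and $W$.

The $m|G|$ sets $\{u\}\times P_i$ ($u\in U$) and $\{w\}\times Q_j$ ($w\in W$) are disjoint and connected. If $uw$ is an edge, then $\{u\}\times P_i$ is adjacent to $\{w\}\times Q_j$ for all $i$ and $j$. These sets therefore form a model of a graph $M'$ with $\varepsilon(M')\ge mk/4=14k$. By Corollary~\ref{cor:dense}, $M'$ has a $2k$-linked subgraph.
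\end{proof}

The next lemma brings the terminals to the minor. Its proof is the contraction argument of Robertson and Seymour \cite{RS} for complete minors, which Bollob\'as and Thomason \cite{BT} adapted to dense minors. We give the details because we need a form that does not assume $\Gamma$ to be $2k$-connected. Conditions (a) and (b) hold for every model of $M$.

\begin{lemma}\label{lem:rooted}
Let $M$ be a $2k$-linked graph, and let $X$ be a set of at most $2k$ vertices of a graph $\Gamma$. Let $D_v$, for $v\in V(M)$, be disjoint nonempty subsets of $V(\Gamma)$ with the following properties.
\begin{enumerate}[\rm (a)]
\item If $D_v$ misses $X$, then $\Gamma[D_v]$ is connected. Otherwise every component of $\Gamma[D_v]$ meets $X$.
\item If $uv\in E(M)$ and $D_u$ misses $X$, then an edge joins $D_u$ to $D_v$.
\item No separation $(A,B)$ of order less than $|X|$ has $X\subseteq A$ and some $D_v\subseteq B\setminus A$.
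\end{enumerate}
Then any disjoint pairs of vertices of $X$ can be joined by disjoint $X$-valid paths.
\end{lemma}
\begin{proof}
We use induction on $|V(\Gamma)|+|E(\Gamma)|$. Deleting an edge with both ends in $X$ preserves (a)--(c), so assume that there is no such edge.

{\bf Suppose that a separation $(A,B)$ of order $|X|$ has $X\subsetneq A$ and some $D_w\subseteq B\setminus A$.} Let $X':=A\cap B$. By (c) and Menger's theorem, $\Gamma[A]$ contains $|X|$ disjoint paths from $X$ to $X'$. Since $B\ne V(\Gamma)$, it suffices to verify the hypotheses for $\Gamma[B]$, $X'$ and the sets $D_v\cap B$.

By (a), if a component of $\Gamma[D_v]$ lies in $B\setminus A$, then it is all of $\Gamma[D_v]$. Together with (b), this shows that if $D_u\subseteq B\setminus A$ and $uv\in E(M)$, then $D_v$ meets $X'$ or lies in $B\setminus A$. At most $2k$ of the sets meet $X'$, and $M$ is $(2k+1)$-connected. Starting from $w$, we conclude that {\it every} $D_v$ meets $X'$ or lies in $B\setminus A$. The sets $D_v\cap B$ are thus nonempty, and they satisfy (a) and (b). A separation $(A',B')$ of $\Gamma[B]$ violating (c) would give a separation $(A\cup A',B')$ of $\Gamma$ violating (c). So the induction hypothesis applies.

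{\bf Suppose that there is no such separation.} Let $e$ be an edge that lies inside one set $D_v$ or has an end outside all of them. Contract $e$, placing the new vertex in $X$ if an end of $e$ was in $X$, and likewise for each $D_v$. This preserves (a) and (b). It also preserves (c): a violating separation $(A,B)$ would have the new vertex in $A\cap B$, and undoing the contraction would give a separation of the kind just excluded. The paths supplied by the induction hypothesis lift to $\Gamma$.

We may therefore assume that every edge joins two different sets $D_v$. By (a), each $D_v$ is then a subset of $X$ or a single vertex outside $X$. Let $F$ be the set of these single vertices. By (b), $\Gamma[F]$ has a spanning subgraph obtained from the $4k$-linkable graph $M$ by deleting at most $2k$ vertices. Hence $\Gamma[F]$ is $2k$-linkable, and it remains to match $X$ into $F$.

If no such matching exists, K\"onig's theorem gives a set $C$ of fewer than $|X|$ vertices covering all the edges between $X$ and $F$. Then $(X\cup C,\,(V(\Gamma)\setminus X)\cup C)$ is a separation of order $|C|$. As $|F|\ge2k>|C|$, it violates (c).
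\end{proof}

\subsection{Linkedness of the product}

\begin{proof}[Proof of Theorem~B]
Write $\Gamma:=G\cp H$ and $\delta:=\delta(G)+\delta(H)=\delta(\Gamma)$, and assume that $\delta(G)\ge\delta(H)$. In part (ii) put $k:=\floor{(\delta+1)/2}$. In both parts $\delta\ge2k-1$, so $\delta(G)\ge k$. Lemma~\ref{lem:minor} provides a model of a $2k$-linked graph whose branch sets $D_v$ have at least two vertices each. Let $Y$ be a pairing of a set $X$ of $2k$ terminals. If condition (c) of Lemma~\ref{lem:rooted} holds, then $Y$ is linked.

A separation $(A,B)$ violating (c) is proper and has order less than $2k$. None exists when $\Gamma$ is $2k$-connected, which proves (i).

For (ii), the linkedness is at most $k$ because $\Gamma$ has a vertex of degree $\delta$. Suppose that $(A,B)$ violates (c). The set $B\setminus A$ contains a branch set, so Lemma~\ref{lem:separators} gives $\delta=2k-1$ and $A\setminus B=\{x\}$ for some vertex $x$. Then $A=X$, and the neighbours of $x$ are exactly the vertices of $X':=X\setminus\{x\}$. Join $x$ to its partner by an edge.

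We apply Lemma~\ref{lem:rooted} to $\Gamma-x$, $X'$ and the nonempty sets $D_v\setminus\{x\}$. If $x\in D_v$, then every component of $\Gamma[D_v]-x$ contains a neighbour of $x$, so (a) holds. A branch set that misses $X'$ neither contains $x$ nor is adjacent to it, so (b) holds. If a separation $(A',B')$ violated (c), then $(A'\cup\{x\},B')$ would be a proper separation of $\Gamma$ of order less than $\delta$, contrary to Lemma~\ref{lem:separators}. Thus the other $k-1$ pairs are joined by disjoint $X'$-valid paths in $\Gamma-x$, and $Y$ is linked.
\end{proof}

When there are many factors, the hypothesis on minors is automatic. The second part of the next corollary extends the formula for the cube to powers of an arbitrary connected graph.

\begin{corollary}[Linkedness of Cartesian powers]
Let $n\ge24$.
\begin{enumerate}[\rm (i)]
\item A $2k$-connected Cartesian product of $n$ graphs, each with at least two vertices, is $k$-linked.
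\item If $G$ is connected and $|G|\ge2$, then the $n$th Cartesian power of $G$ has linkedness $\floor{(n\delta(G)+1)/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Group the factors into two products, each of at least $m:=\floor{n/2}\ge12$ factors. Each product contains the $12$-cube. Since the $6$-cube has a Hamiltonian path, each therefore contains the $64\times64$ grid, and Theorem~B(i) gives (i). In (ii) the two products are $2$-connected by Theorem~\ref{thm:sab}, and each has at least $2^{m-1}(\delta(G)+1)>n\delta(G)$ vertices. So Theorem~B(ii) applies.
\end{proof}

We close with the two examples announced in the introduction.

\begin{remark}\label{rmk:odd}
Connectivity $2k-1$ does not suffice in Theorem~B(i). Let $2k-1\ge56^2$, let $H$ be the complete graph on $\{1,\ldots,2k-1\}$, and let $G$ consist of two disjoint copies of $H$ joined by one edge $uv$. The product is $(2k-1)$-connected by Theorem~\ref{thm:sab}. Put $s_i:=(u,i)$ for $i\le k$, $t_i:=(v,i+1)$ for $i<k$, and $t_k:=(v,1)$. Every $s_i-t_i$ path uses an edge $(u,j)(v,j)$. For $j\le k$ the ends of this edge are terminals of different pairs, so only $k-1$ such edges are available to the $k$ paths.
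\end{remark}

\begin{remark}\label{rmk:prism}
Theorem~B(i) needs some hypothesis on the factors. Let $k\ge5$, and obtain $G$ from $K_{2k+1}$ by deleting $k$ disjoint edges, leaving one vertex $z$ of full degree. Then $G\cp K_2$ is $2k$-connected. Take as pairs the $k$ nonadjacent pairs in the first row, and suppose that they are linked. At most two of the paths use a copy of $z$. Each of the others contains the copies of its own two ends in the second row, and also the copy of some other terminal. The copy of a terminal is available to another path only if that terminal leaves through $z$, and at most two terminals do so. Hence $k\le4$, a contradiction.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Highly linked graphs}, Combinatorica \textbf{16} (1996), 313--320.
\bibitem{BPU} H.~T. Bui, G.~Pineda-Villavicencio, and J.~Ugon, \emph{The linkedness of cubical polytopes}, arXiv:1802.09230.
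\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics, vol.~173, Springer, Berlin, 2017.
\bibitem{JPU} L.~K. J\o rgensen, G.~Pineda-Villavicencio, and J.~Ugon, \emph{Linkedness of Cartesian products of complete graphs}, Ars Math. Contemp. \textbf{22} (2022).
\bibitem{Kot} A.~Kotlov, \emph{Minors and strong products}, European J. Combin. \textbf{22} (2001), 511--512.
\bibitem{KO} D.~K\"uhn and D.~Osthus, \emph{Complete minors in $K_{s,s}$-free graphs}, Combinatorica \textbf{25} (2005), 49--64.
\bibitem{Mes} G.~M\'esz\'aros, \emph{On linkedness in the Cartesian product of graphs}, Period. Math. Hungar. \textbf{72} (2016), 130--138; arXiv:1401.7928.
\bibitem{RS} N.~Robertson and P.~D. Seymour, \emph{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B \textbf{63} (1995), 65--110.
\bibitem{Sab} G.~Sabidussi, \emph{Graphs with given group and given graph-theoretical properties}, Canad. J. Math. \textbf{9} (1957), 515--525.
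\bibitem{Spa} S.~\v{S}pacapan, \emph{Connectivity of Cartesian products of graphs}, Appl. Math. Lett. \textbf{21} (2008), 682--685.
\bibitem{TW} R.~Thomas and P.~Wollan, \emph{An improved linear edge bound for graph linkages}, European J. Combin. \textbf{26} (2005), 309--324.
\bibitem{WW} A.~Werner and R.~F. Wotzlaw, \emph{On linkages in polytope graphs}, Adv. Geom. \textbf{11} (2011), 411--427.
\bibitem{Woo} D.~R. Wood, \emph{Clique minors in Cartesian products of graphs}, New York J. Math. \textbf{17} (2011), 627--682.
\end{thebibliography}
\end{document}
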